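\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{array,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tate}{\operatorname{Tate}}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title[Square classes of Tamagawa numbers]{Square classes of Tamagawa numbers of elliptic curves with prescribed torsion over quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c_E$ be the product of the Tamagawa numbers of an elliptic curve $E$ over a number field. Najman proved Krumm's conjecture that $v_{13}(c_E)$ is even when $E$ has torsion $C_{13}$ over a quadratic field. We find all pairs $(T,\ell)$ such that $v_\ell(c_E)$ is even for every curve with torsion $T$ over a quadratic field: this holds exactly when $T$ is $C_{13}$ or $C_{18}$ and the prime $\ell$ is odd. For $C_{13}$ we give a closed formula for $c_E$ and prove that a positive multiple of $13^7$ is a value of $c_E$ if and only if it is a square or twice a square. We also show that for $C_{13}$ the parity statement fails, for every $\ell$, in every degree greater than $2$.
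\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and let $v$ be a finite prime of $K$, with completion $K_v$ and residue field $k_v$. The \textit{Tamagawa number} $c_v=c_v(E)$ is the index in $E(K_v)$ of the group $E_0(K_v)$ of points with nonsingular reduction on a minimal model. We put
$$c_E:=\prod_v c_v,$$
and we write $C_n$ for the cyclic group of order $n$.

Both $c_E$ and $\#E(K)_{tors}$ enter the Birch and Swinnerton-Dyer formula, and the relation between them has been much studied; see \cite{br,kru,lor,mel,trb}. Suppose that $K$ is quadratic and $E(K)_{tors}\simeq C_{13}$. Lorenzini \cite{lor} showed that $13\mid c_E$. Krumm \cite[Chapter 5]{kru} showed that $13^2\mid c_E$ and conjectured that $v_{13}(c_E)$ is even. Najman \cite{naj} proved the conjecture, and showed that only one curve has $v_{13}(c_E)=2$.

Najman's theorem involves a prime, a torsion group and a degree, and one can ask what happens when they are changed. By Kamienny \cite{kam} and Kenku and Momose \cite{km}, the torsion groups of elliptic curves over quadratic fields are the $26$ groups
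\begin{equation}\label{list}
C_n\ \ (1\le n\le 18,\ n\ne17),\quad C_2\times C_{2n}\ \ (1\le n\le 6),\quad C_3\times C_3,\quad C_3\times C_6,\quad C_4\times C_4 .
\end{equation}
Our main result settles the question for all these groups and all primes.

\begin{theorem}\label{main}
Let $T$ be a group in \eqref{list} and let $\ell$ be a prime. The following are equivalent.
\begin{enumerate}
\item $v_\ell(c_E)$ is even for every elliptic curve $E$ over every quadratic field $K$ with $E(K)_{tors}\simeq T$.
\item $T$ is $C_{13}$ or $C_{18}$, and $\ell\neq2$.
\end{enumerate}
In particular, if $E$ has a point of order $13$ or $18$ over a quadratic field, then $c_E$ is a square or twice a square.
\end{theorem}

For $C_{13}$, the degree cannot be raised.

\begin{theorem}\label{degree}
Let $d\ge3$ and let $\ell$ be any prime. There are infinitely many elliptic curves $E$, with distinct $j$-invariants, over number fields $K$ of degree $d$ such that $E(K)_{tors}\simeq C_{13}$ and $v_\ell(c_E)$ is odd.
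\end{theorem}

In Theorem \ref{formula} we compute $c_E$ exactly for every curve with $C_{13}$ torsion over a quadratic field. This leads to the following converse to the last assertion of Theorem \ref{main}.

\begin{theorem}\label{values}
Let $E$ range over the elliptic curves with $C_{13}$ torsion over quadratic fields.
\begin{enumerate}
\item A positive multiple of $13^7$ is a value of $c_E$ if and only if it is a square or twice a square. Each such value is taken by infinitely many curves.
\item The values of $v_{13}(c_E)$ are exactly the positive even integers.
\end{enumerate}
\end{theorem}

Part (1) is false with $13^4$ in place of $13^7$. It is true with $13^5$ under Schinzel's Hypothesis H, but we cannot prove this unconditionally; see Proposition \ref{small}.

The positive half of Theorem \ref{main} uses Najman's idea of pairing a prime with its conjugate. At the primes that have no partner we use the ``false complex multiplication'' found by Bosman, Bruin, Dujella and Najman \cite{bbdn}. The negative results use the squarefree sieve and the Liouville function, in a way modelled on Helfgott's work on root numbers \cite{hel2}. Sieve results have been applied to Tamagawa numbers over $\Q$ by Melistas \cite{mel}.

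\section{Elliptic curves with $C_{13}$ or $C_{18}$ torsion over quadratic fields}

We use the following standard facts \cite[Chapters IV and V]{sil2}. If the reduction at $v$ is multiplicative of type $I_n$, then $n=-v(j(E))$, and $c_v$ is $n$ in the split case and $\gcd(2,n)$ in the nonsplit case. If the reduction is additive, then $c_v\le4$ and $E_0(K_v)$ is a pro-$p$ group, where $p$ is the characteristic of $k_v$. If $v(j(E))<0$, then over $K_v$ the curve $E$ is the twist of a Tate curve $\Tate(\xi)$ by a character $\chi$ of order at most $2$. In that case the reduction is multiplicative if and only if $\chi$ is unramified, and split multiplicative if and only if $\chi=1$.

\begin{lemma}\label{conj}
Let $E$ be an elliptic curve over a quadratic field $K$, and let $\sigma$ generate $\Gal(K/\Q)$.
\begin{enumerate}
\item If $E(K)$ has a point of order $13$, there is a $K$-isomorphism $\phi:E^\sigma\to E$ with $\phi\circ\phi^\sigma=-1$.
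\item If $E(K)$ has a point of order $18$, there is a $K$-isogeny $E^\sigma\to E$ of degree $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
This is proved in \cite[Section 4]{bbdn}. On noncuspidal quadratic points of $X_1(13)$ and $X_1(18)$, the automorphism $\sigma$ acts as the hyperelliptic involution. On $X_1(13)$ this is the diamond operator $\langle5\rangle$, and $5^2\equiv-1\pmod{13}$. On $X_1(18)$ it lifts the Atkin--Lehner involution of $X_0(2)$.
\end{proof}

The first case can be handled over any base field.

\begin{proposition}\label{descent}
Let $K/F$ be a quadratic extension of number fields with nontrivial automorphism $\sigma$. Let $E/K$ be an elliptic curve with a $K$-isomorphism $\phi:E^\sigma\to E$ such that $\phi\circ\phi^\sigma=-1$. Then $c_v=c_{v^\sigma}$ for all $v$. If $v=v^\sigma$, then the reduction at $v$ is not split multiplicative and $c_v\in\{1,2,4\}$. Hence $c_E$ is a square or twice a square.
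\end{proposition}
\begin{proof}
We have $c_v(E)=c_{v^\sigma}(E^\sigma)=c_{v^\sigma}(E)$. Suppose that $v=v^\sigma$, so that $\sigma$ extends to $K_v$.

If the reduction is split multiplicative, there is a $K_v$-isomorphism $\alpha:E\to\Tate(\xi)$. Since $j(E)\in F$, we have $\xi^\sigma=\xi$. So $\beta=\alpha\circ\phi\circ(\alpha^\sigma)^{-1}$ is an automorphism of $\Tate(\xi)$, and therefore $\beta=\pm1$. This contradicts $\beta\circ\beta^\sigma=\alpha\circ\phi\circ\phi^\sigma\circ\alpha^{-1}=-1$. It follows that $c_v\le4$.

The automorphism $Q\mapsto\phi(Q^\sigma)$ of $E(K_v)$ preserves $E_0(K_v)$, and its square is $-1$. A group of order $3$ has no automorphism with square $-1$, so $c_v\ne3$. Thus $c_E$ is a square times a power of $2$.
\end{proof}

\begin{proposition}\label{eighteen}
If $E$ has a point of order $18$ over a quadratic field $K$, then $c_E$ is a square or twice a square.
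\end{proposition}
\begin{proof}
The isogeny of Lemma \ref{conj} and its dual induce maps between the component groups of the N\'eron models, and both composites are multiplication by $2$. So $c_v(E)$ and $c_v(E^\sigma)=c_{v^\sigma}(E)$ have the same odd part. It remains to show that $c_v$ is a power of $2$ when $v=v^\sigma$.

For such a $v$ we have $v(j(E^\sigma))=v(j(E))$. An isogeny of degree $2$ between Tate curves doubles or halves $v(j)$, so $v(j(E))\ge0$. We may therefore assume that the reduction is additive, and we must exclude $c_v=3$. If $c_v=3$ and $P$ has order $18$, then $3P$ is a point of order $6$ in the pro-$p$ group $E_0(K_v)$, which is impossible.
\end{proof}

We now compute $c_E$ in the case of $C_{13}$. We use the model
\begin{equation}\label{X13}
X_1(13):\quad y^2=f(t)=t^6-2t^5+t^4-2t^3+6t^2-4t+1
\end{equation}
of \cite[Section 2]{naj}. Its noncuspidal quadratic points are exactly the points with $t\in\Q\setminus\{0,1\}$ \cite[Section 4.4]{bbdn}. Let $(E_t,P)$ be the corresponding curve and point over $K=\Q(\sqrt{f(t)})$. Write $t=r/s$ with $r,s$ coprime integers, and put
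$$A=rs(r-s),\qquad B=B(r,s)=r^3-4r^2s+rs^2+s^3,\qquad h=B/A.$$
Then $A$ is even and $\gcd(A,B)=1$. Expanding gives
\begin{equation}\label{ident}
s^6f(t)=B^2+6AB+13A^2,\qquad B=(r+3s)^3-13s(r^2+2rs+2s^2).
\end{equation}
If $13\mid B$, then $r\equiv-3s$ and $s(r^2+2rs+2s^2)\equiv5s^3\not\equiv0\pmod{13}$. So $v_{13}(B)\le1$.

The formula for $j(E_t)$ in \cite[Section 4]{naj} can be rewritten as
$$j(E_t)=J(h),\qquad J(h):=\left(h+5+\frac{13}{h}\right)(h^4+7h^3+20h^2+19h+1)^3.$$
This is the classical parametrization of $X_0(13)$, in which the Fricke involution is $h\mapsto13/h$ (see \cite{mai}). There is only one map $X_1(13)\to X_0(13)$ over the $j$-line, because a nontrivial unipotent matrix preserves only one line. So $h$ is the forgetful map, and
$$j(E_t/\langle P\rangle)=J(13/h).$$

\begin{theorem}\label{formula}
For every $t\in\Q\setminus\{0,1\}$ we have
$$c_{E_t}=\prod_{p\mid A}\bigl(13\,v_p(A)\bigr)^2\prod_{\substack{p\mid B\\ p\equiv1}}v_p(B)^2\prod_{\substack{p\mid B\\ p\equiv-1}}\gcd(2,v_p(B))^2\prod_{\substack{p\mid B\\ p\equiv\pm5}}\gcd(2,v_p(B)),$$
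where $p$ runs over rational primes and the congruences are modulo $13$.
\end{theorem}

The reduction types that give the first product already appear in \cite[Section 4]{naj}.

\begin{proof}
Let $v$ be a prime of $K$ over $p$, and put $E=E_t$, $j=J(h)$ and $j'=J(13/h)$. If $v(j)<0$, Tate uniformization gives an exact sequence of Galois modules over $K_v$,
$$0\longrightarrow\mu_{13}\otimes\chi\longrightarrow E[13]\longrightarrow(\Z/13\Z)\otimes\chi\longrightarrow0.$$
If $P$ generates the submodule, then $v(j')=13v(j)$ and $\chi^{-1}$ is the mod $13$ cyclotomic character. Otherwise $P$ generates the quotient, and then $v(j')=v(j)/13$ and $\chi=1$.

\smallskip
\noindent\textsc{Case 1: $p\mid A$.}\\
Here $v_p(h)=-v_p(A)<0$, so $v_p(j)=-13v_p(A)$ and $v_p(j')=-v_p(A)$. This includes the case $p=13$. Hence $\chi=1$, and $p$ splits in $K$ by Proposition \ref{descent}. Both primes above $p$ have $c_v=13v_p(A)$.

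\smallskip
\noindent\textsc{Case 2: $p\mid B$ and $p\ne13$.}\\
Now $v_p(j)=-v_p(B)$ and $v_p(j')=-13v_p(B)$. So $\chi^{-1}$ is the cyclotomic character, which is unramified and sends Frobenius to $\#k_v$. It follows that the reduction is multiplicative, that $\#k_v\equiv\pm1\pmod{13}$, and that the reduction is split exactly when $\#k_v\equiv1\pmod{13}$.

The prime $p$ is odd, and $s^6f(t)\equiv13A^2\not\equiv0\pmod p$ by \eqref{ident}. So $p$ is unramified in $K$, and the type is $I_n$ with $n=v_p(B)$. By quadratic reciprocity, $p$ splits if and only if it is a square modulo $13$. If $p$ splits, then $p\equiv\pm1$, and the two primes above $p$ give the second or the third product. If $p$ is inert, then $p\not\equiv\pm1$ and $p^2\equiv\pm1$. Hence $p\equiv\pm5$ and $\#k_v\equiv-1$, and the single prime above $p$ gives the fourth product.

\smallskip
\noindent\textsc{Case 3: all other $p$.}\\
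Since $v_{13}(B)\le1$, both $h$ and $13/h$ are integral at $p$, and so is $j$. We claim that $c_v=1$, and may assume that the reduction is additive. Then $c_v\le4$, so $P\in E_0(K_v)$, which forces $p=13$.

Take a minimal equation $y^2=x^3+a_4x+a_6$ at $v$, with discriminant $\Delta$, and let $\delta=v(\Delta)\ge2$. The singular point of the reduction is $(0,0)$, so $v(x(P))\le0$. Adjoin an element $u$ with $u^{12}=\Delta$, and extend $v$. In the coordinates $x'=x/u^2$, $y'=y/u^3$ the curve has good reduction, and $v(x'(P))\le-\delta/6$. So $P$ lies in the formal group of this model, with parameter of valuation at least $\delta/12$. For a point of order $13$ that valuation is at most $v(13)/12$ \cite[Theorem IV.6.1]{sil}. Hence $\delta\le v(13)\le2$. The type is therefore $II$, and $c_v=1$.
\end{proof}

For $t=2,3,-2,6$ the pair $(A,B)$ is $(2,-5)$, $(6,-5)$, $(6,-25)$, $(30,79)$ respectively. Hence
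\begin{equation}\label{ex}
c_{E_2}=13^2,\qquad c_{E_3}=13^4,\qquad c_{E_{-2}}=2\cdot13^4,\qquad c_{E_6}=13^6.
\end{equation}

\section{Proof of Theorems \ref{main} and \ref{degree}}

Lemma \ref{conj} and Propositions \ref{descent} and \ref{eighteen} show that (2) implies (1) in Theorem \ref{main}. In this section we construct curves with $v_\ell(c_E)$ odd in all the other cases.

We first explain how to keep the torsion group fixed. Let $\EE$ be an elliptic curve over a smooth connected curve $U/\Q$, and let $\pi:U\to\PP^1_\Q$ be a map of degree $d$. By Merel's theorem \cite{mer}, some integer $n_0$ kills the torsion of all elliptic curves over fields of degree at most $\max(2,d)$. Apply Hilbert's irreducibility theorem to the connected components of $\EE[n_0]$, viewed as covers of $\PP^1_\Q$. For $t\in\Q$ outside a thin set, $\pi^{-1}(t)$ is then the spectrum of a field $K_t$ of degree $d$, and the fibre $\EE_t/K_t$ has the same torsion group as $\EE(\Q(U))$. The pairs $(r,s)$ of positive integers with $r/s$ in a given thin set have density $0$ \cite[Chapter 9]{ser}. All densities are taken in the boxes $[1,H]^2$ as $H\to\infty$.

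\begin{proposition}\label{mazur}
Let $T$ be one of the $15$ torsion groups that occur over $\Q$, and let $\ell$ be a prime. There is an elliptic curve $E$ over a quadratic field $K$ such that $E(K)_{tors}\simeq T$ and $c_E$ is $\ell$ times a square.
\end{proposition}
\begin{proof}
There is an elliptic curve $\EE/\Q(t)$ with torsion group $T$ and a split multiplicative fibre, of type $I_w$ say, at $t=0$. If $T$ has an element of order at least $4$, take the universal curve, with a rational cusp given by the Tate curve placed at $t=0$. For $C_1$, $C_2$, $C_3$ and $C_2\times C_2$ take
$$y^2+xy=x^3+t,\quad y^2+xy=x^3+tx,\quad y^2+xy+ty=x^3,\quad y^2=x(x+1)(x+t).$$
These have no further torsion, since their fibres at infinity have types $II^*$, $III^*$, $IV^*$ and $I_2^*$.

Let $p$ be a large prime. Choose $t\in\Q$ with $v_p(t)=w\ell$ such that $E=\EE_t$ has $E(\Q)_{tors}\simeq T$. Then $E$ has split reduction of type $I_{w^2\ell}$ at $p$. There are infinitely many quadratic fields $K$ in which $p$ is inert and all other bad primes of $E$ split. Choose one that is not contained in $\Q(E[n_0])$. Then $E(K)_{tors}\simeq T$, and the Tamagawa product over $K$ is $w^2\ell\prod_{q\ne p}c_q(E/\Q)^2$.
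\end{proof}

For the other groups we need two analytic results. Write $\Omega(n)$ for the number of prime factors of $|n|$, counted with multiplicity, and put $\lambda(n)=(-1)^{\Omega(n)}$ and $\lambda(0)=0$.

\begin{lemma}\label{analytic}
\leavevmode
\begin{enumerate}
\item Let $\Phi\in\Z[r,s]$ be a binary form without repeated factors whose irreducible factors have degree at most $6$. The upper density of the pairs $(r,s)$ such that $q^2\mid\Phi(r,s)$ for some prime $q>Y$ tends to $0$ as $Y\to\infty$.
\item Let $L\in\Z[r,s]$ be a product of linear forms which is not a constant times a square. Then $\lambda(L(r,s))$ has mean value $0$ on every residue class of pairs $(r,s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the squarefree sieve of Greaves \cite{gre}; see also \cite{hel}. For (2), discard the square factors of $L$ and cut the box into convex regions on which the remaining forms have constant sign. These forms are pairwise nonproportional, so they form a system of finite complexity. The claim is then \cite[Proposition 9.1]{gt}, which is unconditional by \cite{gt2,gtz}.
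\end{proof}

Let $T=C_M\times C_N$ with $M\mid N$ and $\#T\ge5$. We regard $X=X_1(M,N)$ as a connected curve over $\Q$ with field of constants $\Q(\zeta_M)$, and we regard its cusps as closed points. The universal elliptic curve $\EE$ has torsion group $T$ over $\Q(X)$. Since $\#T\geq5$, it has no additive fibres. At a cusp $\kappa$ its fibre has type $I_{w_\kappa}$, where the width $w_\kappa$ divides $N$.

\begin{proposition}\label{odd}
Suppose that every cusp of $X$ has degree at most $6$ over $\Q$. Let $\pi:X\to\PP^1_\Q$ be a map of degree $d\ge2$ and $\kappa_0$ a cusp such that one of the following holds.
\begin{itemize}
\item[(a)] The cusp $\kappa_0$ is rational and $\pi^*(\infty)=d\kappa_0$.
\item[(b)] We have $X=\PP^1_k$ for a quadratic field $k$, the map $\pi$ is the natural one, $\kappa_0=\infty$, and the fibre of $\EE$ at $\kappa_0$ is split.
\end{itemize}
Let $\ell$ be a prime, and suppose that $\ell\nmid N$ or $T=C_{13}$. Then there are infinitely many $t\in\Q$ such that $K_t$ is a field of degree $d$, $\EE_t(K_t)_{tors}\simeq T$, and $v_\ell(c_{\EE_t})$ is odd.
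\end{proposition}

\begin{proof}
Throughout, $t=r/s$ is in lowest terms and lies outside the thin set described above, and $x\in X(K_t)$ is the point above $t$. Let $\Phi\in\Z[r,s]$ be a primitive form without repeated factors whose zeros are the images of the cusps. Its irreducible factors have degree at most $6$. Also $\deg\Phi\ge2$, since $\kappa_0$ is not the only cusp.

Choose a finite set $S$ of primes containing $2$, $3$, the primes up to $\deg\Phi$ and the prime divisors of the discriminant of $\Phi$. We enlarge $S$ so that the following hold over $\Z[1/S]$.
\begin{itemize}
\item The curve $X$ has a smooth proper model $\mathcal X$, and $\pi$ extends to a finite flat map $\mathcal X\to\PP^1$.
\item The union $\mathcal Z$ of the closures $\overline\kappa$ of the cusps is finite \'etale.
\item Locally on $\mathcal X$, the curve $\EE$ has a Weierstrass equation whose discriminant has divisor $\sum w_\kappa\overline\kappa$ and whose fibres along $\mathcal Z$ are nodal.
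\end{itemize}
Let $v$ be a prime of $K_t$ not above $S$. If $x$ does not reduce into $\mathcal Z$, then $c_v=1$. If $x$ reduces to a point of $\overline\kappa$ at which $\mathcal Z$ has local equation $z$, then $\EE_t$ has type $I_m$ with $m=w_\kappa v(z(x))$. This reduction is split whenever the nodal fibre at that point of $\overline\kappa$ is split.

\smallskip
\noindent\textsc{Step 1: primes $q\notin S$ with $q^2\nmid\Phi(r,s)$.}\\
Let $y$ be a closed point of $\mathcal Z$ above $t\bmod q$, and let $z$ be a local equation of $\mathcal Z$ at $y$. We claim that $x$ reduces to $y$ at exactly one prime $v$, and that $v(z(x))=1$.

The inverse image in $\mathcal X$ of the section $t$ is the spectrum of a $\Z[1/S]$-order in $K_t$. Let $\OO$ be its local ring at $y$. Since $\mathcal Z$ is \'etale, $q$ and $z$ generate the maximal ideal of $\OO_{\mathcal X,y}$, and hence that of $\OO$. The pullback of $\Phi$ vanishes on $\mathcal Z$, so $z$ divides $\Phi(r,s)$ in $\OO$. Thus $v_q(\Phi(r,s))=1$, and $z$ divides $q$ in $\OO$. So $\OO$ is a discrete valuation ring with uniformizer $z$, as claimed.

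It follows that every bad prime $v$ above $q$ has type $I_{w_\kappa}$ for some $\kappa$. In particular $c_v\mid N$ for all $v\mid q$.

\smallskip
\noindent\textsc{Step 2: primes $q\in S$.}\\
Fix $t_0\in\Q$ which is neither a branch point of $\pi$ nor the image of a cusp. If $t$ is $q$-adically close to $t_0$, the inverse function theorem matches the points of $X_{\Q_q}$ above $t$ with nearby points above $t_0$ having the same residue fields. The output of Tate's algorithm is locally constant in the Weierstrass coefficients. So $\prod_{q\in S}\prod_{v\mid q}c_v$ has a constant value $\gamma$ when $t$ is close enough to $t_0$ at every $q\in S$.

\smallskip
\noindent\textsc{Step 3: an auxiliary prime.}\\
Let $n\ge1$. We find a prime $p\notin S$ and a nonempty $p$-adically open condition on $t$ under which $p$ is inert in $K_t$ and has Tamagawa number $w_{\kappa_0}n$.

In case (b), take $p$ inert in $k$ and require $v_p(t)=-n$.

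In case (a), take $p\equiv1\pmod d$ which splits completely in the field of definition of the tangents at the node of the fibre at $\kappa_0$. Near $\kappa_0\bmod p$ we have $1/\pi=\varepsilon z^d$, where $\varepsilon$ is a unit with residue $\varepsilon_0\in\F_p^\times$. Require that $1/t=p^{dn}u$, where $u$ is a $p$-adic unit and $u/\varepsilon_0$ is a primitive root modulo $p$. At every $v\mid p$ the point $x$ reduces to $\kappa_0\bmod p$, and $z(x)/p^n$ is a unit whose residue is a $d$-th root of $u/\varepsilon_0$. By Kummer theory this residue has degree $d$ over $\F_p$. So $p$ is inert, $v(z(x))=n$, and the reduction is split of type $I_{w_{\kappa_0}n}$.

\smallskip
\noindent\textsc{Step 4: the sieve.}\\
Put $S'=S\cup\{p\}$. Choose a residue class $\mathcal A$ of pairs $(r,s)$, to a modulus whose prime factors are the primes in $S'$, such that no prime in $S'$ divides both $r$ and $s$ and the conditions of Steps 2 and 3 hold. After shrinking $\mathcal A$, each irreducible factor of $\Phi$ has constant $q$-adic valuation on $\mathcal A$ for each $q\in S'$.

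Let $\mathcal G$ be the set of pairs in $\mathcal A$ with $q^2\nmid\Phi(r,s)$ for all primes $q\notin S'$. These pairs are coprime, because $\deg\Phi\ge2$. Define $\mathcal G_Y$ in the same way using only the primes $q\le Y$; it is a finite union of residue classes. The condition at $q$ removes a proportion at most $(1+\deg\Phi)/q^2<1$ of the classes. So the density of $\mathcal G_Y$ has a positive lower bound independent of $Y$. By Lemma \ref{analytic}(1), the upper density of $\mathcal G_Y\setminus\mathcal G$ tends to $0$. Hence $\mathcal G$ has positive density.

If $\ell\nmid N$, Steps 1--3 give $v_\ell(c_{\EE_t})=v_\ell(\gamma w_{\kappa_0}n)$ on $\mathcal G$. This is odd for one of the choices $n=1$ and $n=\ell$, and we are done.

\smallskip
\noindent\textsc{Step 5: $T=C_{13}$ and $\ell=13$.}\\
The fibres at the six rational cusps are split of type $I_{13}$, and the other singular fibres have type $I_1$. For a rational cusp $\kappa$, let $L_\kappa$ be a primitive linear form vanishing at $\pi(\kappa)$. Let $L$ be the product of these six forms. On $\mathcal G$, a prime $q\notin S'$ divides each $L_\kappa(r,s)$ at most once, and it does so exactly when $\kappa\bmod q$ lies above $t\bmod q$. By Step 1,
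$$\sum_{v\mid q}v_{13}(c_v)=v_q(L(r,s)).$$
So $v_{13}(c_{\EE_t})-\Omega(L(r,s))$ is constant on $\mathcal G$.

The form $s$ divides $L$ exactly once, since $\kappa_0$ is the only point above $\infty$. By Lemma \ref{analytic}(2), $\lambda(L(r,s))$ has mean $0$ on each $\mathcal G_Y$, and therefore on $\mathcal G$. Thus $v_{13}(c_{\EE_t})$ is odd for half of the pairs in $\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
The cusps of $X_1(13)$ have degree $1$ or $6$. The cusp $\kappa_0=(0,1)$ of \eqref{X13} is not a Weierstrass point, so its gaps are $1$ and $2$. Hence for each $d\ge3$ there is a function over $\Q$ with polar divisor $d\kappa_0$, and Proposition \ref{odd} applies. Each $j$-invariant arises from only finitely many $t$.
\end{proof}

It remains to treat the primes dividing $\#T$, which we do by examples. We claim no novelty for the curves themselves; several are base changes of familiar curves of small conductor.

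\begin{lemma}\label{examples}
Let $T$ be one of the nine groups
\begin{equation}\label{nine}
C_{11},\ \ C_{14},\ \ C_{15},\ \ C_{16},\ \ C_2\times C_{10},\ \ C_2\times C_{12},\ \ C_3\times C_3,\ \ C_3\times C_6,\ \ C_4\times C_4
\end{equation}
and let $\ell$ be a prime dividing $\#T$, or let $T=C_{18}$ and $\ell=2$. Then some elliptic curve $E$ with torsion $T$ over a quadratic field has $v_\ell(c_E)$ odd.
\end{lemma}
\begin{proof}
Consider the following curves $y^2+a_1xy+a_3y=x^3+a_2x^2$ over $K=\Q(\theta)$. We list the order of $P=(0,0)$ and, where needed, the $x$-coordinate of a second point $Q\in E(K)$.

\begin{center}\small
\begin{tabular}{rlrlcl}
\toprule
 & $T$ & $\theta^2$ & $(a_1,a_2,a_3)$ & order of $P$ & $x(Q)$\\
\midrule
1 & $C_{11}$ & $2$ & $(-1-2\theta,\ -8-6\theta,\ -8-6\theta)$ & 11 & \\
2 & $C_{14}$ & $3$ & $(-23-14\theta,\ -180-104\theta,\ -180-104\theta)$ & 7 & $-28-16\theta$\\
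3 & $C_{14}$ & $7$ & $(-47-18\theta,\ -492-186\theta,\ -492-186\theta)$ & 7 & $-16-6\theta$\\
4 & $C_{15}$ & $5$ & $(3,\ 2,\ 2)$ & 5 & $-1$\\
5 & $C_{16}$ & $-15$ & $(23,\ 48,\ 960)$ & 8 & $-60-4\theta$\\
6 & $C_{18}$ & $33$ & $(-7-2\theta,\ -27-5\theta,\ 1-\theta)$ & 9 & $(\theta-17)/8$\\
7 & $C_2\times C_{10}$ & $-2$ & $(5,\ 6,\ 66)$ & 10 & \\
8 & $C_2\times C_{12}$ & $-143$ & $(19,\ -1092,\ -43680)$ & 12 & \\
9 & $C_3\times C_3$ & $-3$ & $(4,\ 0,\ 7)$ & 3 & \\
10 & $C_3\times C_6$ & $-3$ & $(5,\ 0,\ 7)$ & 3 & $-1$\\
11 & $C_4\times C_4$ & $-1$ & $(25,\ 34,\ 850)$ & 4 & \\
\bottomrule
\end{tabular}
\end{center}

The next table gives the discriminant $\Delta$, or the ideal it generates, where $\fp_p$ denotes a prime above $p$. It also gives the Tamagawa numbers at the bad primes of $K$, in increasing order of residue characteristic.

\begin{center}\small
\renewcommand{\arraystretch}{1.15}
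\begin{tabular}{rlll}
\toprule
 & $\Delta$ & $c_v$ & $c_E$\\
\midrule
1 & $\fp_2^{11}\fp_{23}$ & $11;\ 1$ & $11$\\
2 & $\fp_2^{14}\fp_3^7\fp_{13}$ & $14;\ 7;\ 1$ & $2\cdot7^2$\\
3 & $\fp_2^{14}\fp_3^7\overline\fp_3^{\,7}\fp_7^3$ & $14;\ 7,7;\ 2$ & $2^2\cdot7^3$\\
4 & $-2^5\cdot5^2$ & $5;\ 3$ & $3\cdot5$\\
5 & $-2^{16}\cdot3^4\cdot5^2\cdot7$ & $16,16;\ 8;\ 4;\ 1$ & $2^{13}$\\
6 & $\fp_2^{18}\overline\fp_2^{\,9}$ & $18,9$ & $2\cdot3^4$\\
7 & $-2^5\cdot3^{10}\cdot11^2$ & $10;\ 10,10;\ 2,2$ & $2^5\cdot5^3$\\
8 & $-2^{12}\cdot3^{12}\cdot5^2\cdot7^4\cdot11\cdot13^3$ & $12,12;\ 12,12;\ 2;\ 4,4;\ 2;\ 6$ & $2^{15}\cdot3^5$\\
9 & $-5^3\cdot7^3$ & $3;\ 3,3$ & $3^3$\\
10 & $-2^6\cdot7^3$ & $6;\ 3,3$ & $2\cdot3^3$\\
11 & $2^4\cdot3^4\cdot5^4\cdot17^4$ & $8;\ 4;\ 4,4;\ 4,4$ & $2^{13}$\\
\bottomrule
\end{tabular}
\end{center}

There are two primes of additive reduction. In row 3 the type at $\fp_7$ is $III$, so $c_v=2$. In row 4 the type at $\fp_5$ is $IV$, and $c_v=3$ because $Q$ has order $3$ and so lies outside $E_0(K_v)$. At every other bad prime the given equation reduces to a nodal cubic, whose tangents at the node are defined over $k_v$ whenever $v(\Delta)>2$. At those primes $c_v=v(\Delta)$.

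We check the torsion groups. The point $Q$ has order $2$ in rows 2, 3, 6 and 10, order $3$ in row 4, and satisfies $2Q=\pm P$ in row 5. In rows 7 and 8 there is a point of order $2$ and $\Delta$ is a square in $K$, so $E[2]\subset E(K)$. In rows 9 and 10 there is a point of order $3$, $\zeta_3\in K$ and $\Delta$ is a cube, so $E[3]\subset E(K)$. The curve in row 11 is isomorphic to $y^2=x(x+8^2)(x+17^2)$. All differences of the roots are squares in $K$, so $E[4]\subset E(K)$. Thus $E(K)$ contains $T$ in every row. Except in row 9, $T$ is maximal in \eqref{list}. In row 9 the only larger group is $C_3\times C_6$, which is excluded because the $2$-division polynomial $4x^3+(4x+7)^2$ is irreducible over $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We must show that (1) fails whenever (2) fails. For $(T,\ell)=(C_{13},2)$ use $E_{-2}$ in \eqref{ex}, and for $(C_{18},2)$ use Lemma \ref{examples}. Proposition \ref{mazur} covers the groups that occur over $\Q$. This leaves the groups \eqref{nine}, and by Lemma \ref{examples} we may assume that $\ell\nmid N$. We verify the hypotheses of Proposition \ref{odd} with $d=2$.

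The cusps are defined over $\Q(\zeta_N)$, which has degree at most $6$ unless $N$ is $11$, $15$ or $16$. Each cusp of $X_1(N)$ is defined over $\Q(\zeta_N)^+$ or over $\Q(\zeta_e)$ for a proper divisor $e$ of $N$, so in these three cases its degree is at most $5$.

For $C_{11}$, $C_{14}$, $C_{15}$, $C_2\times C_{10}$ and $C_2\times C_{12}$, the curve $X$ has genus $1$ and a rational cusp, so (a) holds for a suitable $\pi$. The curve $X_1(16)$ is $y^2=x(x^2+1)(x^2+2x-1)$ (see \cite{kn}). Its point at infinity is rational, hence a cusp by Mazur's theorem \cite{maz}, and (a) holds with $\pi=x$. For the last three groups, $X$ is a projective line over the quadratic field $k=\Q(\zeta_N)$. The Tate curve gives a $k$-rational cusp with split fibre, which we place at $\infty$, and (b) holds.
\end{proof}

\section{The values of $c_E$}

We return to the curves $E_t$ of Section 2.

\begin{proposition}\label{count}
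Let $m\ge1$ and $e\in\{0,1\}$. For large $H$ there are $\gg_m H^2/\log^3H$ rational numbers $t$ of height at most $2^{m+1}H$ with $c_{E_t}=2^e\,13^8m^2$.
\end{proposition}

\begin{proof}
Implied constants may depend on $m$. Let $\mathcal P$ be the set of pairs $(x,y)$ with $H<x\le2H$ and $H/2<y\le H$ such that $x$, $y$ and $2^mx-y$ are prime. These primes are odd and distinct, since $y<x<2^mx-y$. Put $r=2^mx$, $s=y$ and $t=r/s$. Then $A=2^mxy(2^mx-y)$, so the first product in Theorem \ref{formula} equals $13^8m^2$.

Since $B(2,1)=-5$ and $B(-2,1)=-25$, the congruence
\begin{equation}\label{five}
t\equiv(-1)^e\,2\pmod{125}
\end{equation}
implies $v_5(B)=1+e$. If moreover $q^2\nmid B$ for all primes $q\ne5$, then Theorem \ref{formula} gives $c_{E_t}=2^e13^8m^2$. We show that this happens for a positive proportion of $\mathcal P$.

The polynomial $B(t,1)$ has discriminant $13^2$ and has no root modulo $2$, $3$ or $13^2$. So only primes $q\ge7$ matter, and $q^2\mid B$ confines $r/s$ to at most three classes modulo $q^2$.

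By Vinogradov's method, or by \cite[Corollary 1.7]{gt}, $\#\mathcal P$ is asymptotic to a positive constant times $H^2/\log^3H$. By the same result, for fixed $W$ the set $\mathcal P$ is asymptotically equidistributed among the classes modulo $W$ on which $xy(2^mx-y)$ is a unit. So modulo a power $q^i$ of an odd prime, $t$ is equidistributed among the $q^{i-1}(q-2)$ classes with $t\not\equiv0,1\pmod q$, independently for finitely many different $q$. Fix $Y\ge7$. The proportion of $\mathcal P$ that satisfies \eqref{five} and has $q^2\nmid B$ for $7\le q\le Y$ is therefore at least $\eta+o(1)$ as $H\to\infty$, where
$$\eta=\frac1{75}\prod_{q\ge7}\left(1-\frac3{q(q-2)}\right)>0.$$
We now bound the number of pairs with $q^2\mid B$ for some prime $q>Y$.

\smallskip
\noindent\textsc{Case 1: $Y<q\le H^{1/4}$.}\\
Fix the prime $x$, and one of the at most three possible classes $y_0$ of $y$ modulo $q^2$. Write $y=y_0+q^2u$. Then $u$ lies in an interval of length $H/(2q^2)\ge H^{1/2}/2$. Since $y$ and $2^mx-y$ are primes exceeding $H/2$, the integer $u$ avoids two classes modulo each odd prime $p\le H^{1/10}$ other than $q$. The two classes are distinct because $p\nmid2^mx$. The upper bound sieve \cite[Theorem 2.2]{hr} leaves $O(H/(q^2\log^2H))$ values of $u$, uniformly in $x$ and $q$. Summing over $x$ and $q$ gives $O(H^2/(Y\log^3H))$ pairs.

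\smallskip
\noindent\textsc{Case 2: $q>H^{1/4}$.}\\
Since $0<|B|\ll H^3$, we have $q\ll H^{3/2}$. The vector $(r,s)$ has coprime positive coordinates, has length $O(H)$, and lies in one of at most three sublattices of $\Z^2$ of index $q^2$. Two distinct such vectors in one lattice have determinant at least $q^2$ in absolute value, so the angle between them is $\gg q^2/H^2$. Each lattice thus contains $O(1+H^2/q^2)$ of them. Summing over $q$ gives $O(H^{7/4})$ pairs.

\smallskip
For $Y$ large enough and $H\to\infty$, the two cases together remove a proportion less than $\eta/2$ of $\mathcal P$. Distinct pairs give distinct $t$, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{values}]
The condition in (1) is necessary by Theorem \ref{main}. Conversely, a positive multiple of $13^7$ which is a square or twice a square has the form $2^e13^8m^2$. It is taken for infinitely many $t$ by Proposition \ref{count}, and hence for infinitely many $j$-invariants.

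For (2), Theorem \ref{formula} shows that $v_{13}(c_E)$ is even, and that it is positive because $A$ is even. The values $2$, $4$ and $6$ occur in \eqref{ex}, and the larger even values occur by (1).
\end{proof}

Finally we consider the integers that Theorem \ref{values}(1) leaves out. The triples in the proof of the first part below also appear in the closing remark of \cite{naj}.

\begin{proposition}\label{small}
\leavevmode
\begin{enumerate}
\item An integer not divisible by $13^5$ equals $c_{E_t}$ for only finitely many $t$. The square $11^2\cdot13^4$ is not a value of $c_{E_t}$.
\item Assume Schinzel's Hypothesis H. Then Theorem \ref{values}(1) holds with $13^5$ in place of $13^7$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) If $13^5\nmid c_{E_t}$, then $A$ has at most two prime factors by Theorem \ref{formula}. The numbers $|r|$, $|s|$, $|r-s|$ are pairwise coprime, one of them is even, and one is the sum of the other two. So they are $1$, $2^a$ and $2^a\pm1$ in some order, where $a\ge1$ and $2^a\pm1$ is $1$ or a prime power. Since $a^2\mid c_{E_t}$, the value of $c_{E_t}$ bounds the height of $t$.

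Suppose that $c_{E_t}=11^2\cdot13^4$. If $a>1$, then $13^4a^2\mid c_{E_t}$, so $a=11$. But $2^{11}-1=23\cdot89$ and $2^{11}+1=3\cdot683$ are not prime powers. If $a=1$, then up to the substitution $t\mapsto1/(1-t)$, which preserves $h$, we have $t\in\{2,3,-2\}$. These are excluded by \eqref{ex}.

(2) We must obtain $2^e13^6m^2$ infinitely often. Put $x=x_0+125u$ and $t=2^mx$, with $x_0$ chosen so that \eqref{five} holds. The polynomials $x$, $t-1$ and $B(t,1)/5^{1+e}$ in $u$ are irreducible, and have integer coefficients and positive leading coefficients. Their product has no fixed prime divisor $q$. Indeed, it is always prime to $5$, it is odd when $x$ is odd, and for $q\nmid10$ it is prime to $q$ when $t\equiv2\pmod q$. By Hypothesis H all three are prime for infinitely many $u$. For large such $u$, Theorem \ref{formula} gives $c_{E_t}=2^e13^6m^2$.
\end{proof}

\begin{remark}
By Theorem \ref{formula}, an unconditional proof of the conclusion of Proposition \ref{small}(2) would produce infinitely many coprime pairs $(r,s)$ such that $rs(r-s)$ has at most three distinct prime factors. As far as we know, the existence of infinitely many such pairs is an open problem.
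\end{remark}

\end{document}
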